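# Boundary Lefschetz fibrations over the disc and the Farey tessellation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Behrens, Cavalcanti and Klaasse that the total space of a relatively minimal boundary Lefschetz fibration over the disc is $S^1\times S^3$, $\#m(S^2\times S^2)$, or $\#m\mathbb{C}P^2\#n\overline{\mathbb{C}P^2}$ with $m>n$. Pulling the Farey tessellation back to the base produces disjoint arcs from the critical values to the boundary. The diffeomorphism type is read off by cutting along these arcs. The proof needs neither Hayano's factorisation theorem nor Kirby diagrams.

## 1. Introduction

A generalized complex structure can be symplectic at some points of a manifold and complex at others. For a stable structure on a four-manifold, the complex points form an embedded surface. Cavalcanti and Klaasse [CK] construct such structures from boundary Lefschetz fibrations, which are genus-one Lefschetz fibrations whose fibres collapse to circles over the boundary of the base. Their construction applies when the surface $\mathcal D$ swept out by these circles is co-orientable and the fibre is homologically nontrivial in its complement.

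Behrens, Cavalcanti and Klaasse [BCK] determined what happens when the base is a disc. We give a new proof of their main result (Theorem 3.4 below).

**Theorem.** *Let $f\colon X^4\to D^2$ be a relatively minimal boundary Lefschetz fibration, with $\mathcal D=f^{-1}(\partial D^2)$. Then one of the following holds:*

1. *$X\cong S^1\times S^3$;*
2. *$X\cong\#m(S^2\times S^2)$ with $m\ge0$, where $m=0$ means $S^4$;*
3. *$X\cong\#m\mathbb{C}P^2\#n\overline{\mathbb{C}P^2}$ with $m>n\ge0$.*

*The class of a regular fibre in $H_2(X\setminus\mathcal D;\mathbb R)$ is nonzero. The surface $\mathcal D$ is co-orientable in case (1). In cases (2) and (3) it is co-orientable exactly when $m$ is odd.*

The proof in [BCK] rests on two results of Hayano about monodromy factorisations, [H1, Theorem 3.11] and [H2, Lemma 4], followed by an induction in Kirby calculus with several cases. The first of these results is proved with the charts of Kamada, Matsumoto, Matumoto and Waki [KMMW]; see also [BK]. Charts are labelled graphs in the base, with vertices of degrees $1$, $6$ and $12$, which are simplified by sequences of moves.

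We use instead the preimage of the edges of the Farey tessellation. It is a one-manifold, and it needs no simplification: relative minimality forces it to join every critical value to $\partial D^2$. Cutting along these arcs identifies $X$ with a standard manifold described by integers $e_i$, of signature $\frac13\sum e_i$. The same picture shows that every $e_i$ is nonnegative. If they all vanish we are in case (2). Otherwise the signature is positive, which gives case (3) together with the inequality $m>n$.

Several ingredients are borrowed. Taking a transverse preimage to study a free product goes back to Stallings [S], and the splitting $PSL(2,\mathbb Z)\cong\mathbb Z/2*\mathbb Z/3$ underlies Livné's argument in [Mo]. Lemma 2.3 is a standard fact about factorisations of central elements; compare [A, §2]. Proposition 2.5 belongs to the theory of torus actions of Orlik and Raymond [OR] and Melvin [Me]; see also [IKLM]. Lemma 2.6 is a smooth form of the nodal trade, used by Leung and Symington [LS] for almost toric manifolds and extended to boundary Lefschetz fibrations in [CKW]. We prove all three statements. The new part of the argument is in Sections 3.1 and 3.2.

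**Organization of the paper.** Section 2 sets up the definitions and describes the model manifolds. Section 3 constructs the arcs and proves the theorem.

## 2. Boundary Lefschetz fibrations

Throughout, $X$ is a closed, connected, oriented four-manifold, and $\cong$ denotes orientation-preserving diffeomorphism. Besides the basic theory of Lefschetz fibrations [GS, Chapter 8], we use the following classical facts.

- Every diffeomorphism of $S^3$ extends over $B^4$ [C], and every diffeomorphism of $S^1\times S^2$ extends over $S^1\times B^3$ [LP].
- The Hirzebruch surface $\mathbb F_j$ is $S^2\times S^2$ for even $j$ and $\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$ for odd $j$. Also $(S^2\times S^2)\#\mathbb{C}P^2\cong\#2\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$. See [GS].

**Definition 2.1.** A smooth map $f\colon X\to D^2$ is a *boundary Lefschetz fibration* if:

- near each point of $\mathcal D=f^{-1}(\partial D^2)$ it has the form $(x_1,\dots,x_4)\mapsto(x_1^2+x_2^2,x_3)$, where $\partial D^2$ is the zero set of the first target coordinate;
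- over the interior of $D^2$ it is a Lefschetz fibration, so that each critical point has the form $z_1^2+z_2^2$ in complex coordinates compatible with the orientations.

As in [BCK], the fibres are taken to be connected and the Lefschetz critical points to lie in distinct fibres. By a *critical value* we mean the image of such a point. We write $\ell$ for the number of critical values.

On the preimage of a thin collar of $\partial D^2$, the map $\arg f$ is a fibre bundle over $S^1$. On each of its fibres, $1-|f|$ is a Morse–Bott function whose critical set is a circle of minima. Each fibre is therefore an orientable disc bundle over a circle, that is, a solid torus $V$. Hence the regular fibres $F_y=f^{-1}(y)$ are tori.

Over the collar, the meridian of $V$ gives a curve in $F_y$, called the *boundary vanishing cycle*. The meridional discs are normal to $\mathcal D$. So $\mathcal D$ is co-orientable if and only if the boundary vanishing cycle keeps its orientation after one turn around the collar.

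### 2.1. Vanishing cycles and monodromy

Orient the regular fibres so that $X$ locally has the product orientation. The groups $H_1(F_y;\mathbb Z)$ form a local system with intersection form $\langle\,,\rangle$. A *curve* is an isotopy class of essential simple closed curves, or equivalently a primitive homology class up to sign. Curves $c,d$ are *dual* if $\langle c,d\rangle=\pm1$. The right-handed Dehn twist about $c$ acts by
$$\tau_c(x)=x+\langle c,x\rangle c .$$

If $\langle c,d\rangle=1$, the curves dual to $c$ are the curves $\tau_c^j(d)=d+jc$ with $j\in\mathbb Z$, and $\tau_c,\tau_d$ generate $SL(2,\mathbb Z)$. This group is transitive on curves, and the stabiliser of $c$ consists of the elements $\pm\tau_c^k$.

The counterclockwise monodromy around a critical value with vanishing cycle $b$ is $\tau_b$. The monodromy around the collar preserves the boundary vanishing cycle $a$, so it equals $\pm\tau_a^k$ for some $k$.

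**Definition 2.2.** A *slit* is an embedded arc from a critical value to $\partial D^2$, transverse to $\partial D^2$, whose interior avoids the critical values and $\partial D^2$. Transport along a slit lets us compare the Lefschetz vanishing cycle at one end with the boundary vanishing cycle at the other. The slit is *exceptional* if they are equal and *dual* if they are dual. The fibration is *relatively minimal* if all Lefschetz vanishing cycles are essential and no slit is exceptional.

This is the notion of relative minimality in [BCK]. There it is phrased using systems of arcs from a base point to the boundary and to all critical values, and any slit, divided at an interior point, extends to such a system.

**Lemma 2.3.** *Consider a genus-one Lefschetz fibration over a disc $B$, with essential vanishing cycles. Suppose that its monodromy group is $SL(2,\mathbb Z)$ and its monodromy along $\partial B$ is $\pm1$. Then, for $y\in\partial B$, every curve in $F_y$ is the vanishing cycle of an embedded arc from $y$ to a critical value.*

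*Proof.* Let $(b_1,\dots,b_r)$ be the vanishing cycles of a distinguished system of arcs based at $y$, so that $\tau_{b_r}\cdots\tau_{b_1}=\pm1$. A Hurwitz move replaces adjacent entries $(b,b')$ by $(b',\tau_{b'}b)$. These moves and their inverses are realised by changing the arcs, and they commute with the action of $SL(2,\mathbb Z)$.

Moving $b_1$ to the end gives $(b_2,\dots,b_r,b_1)$, because $\tau_{b_r}\cdots\tau_{b_2}=\pm\tau_{b_1}^{-1}$ fixes the curve $b_1$. So rotation preserves the Hurwitz class. Moving $b_r$ to the front gives $(b_r,\tau_{b_r}b_1,\dots,\tau_{b_r}b_{r-1})$, which is a rotation of $\tau_{b_r}(b_1,\dots,b_r)$.

Thus $\tau_{b_r}$ preserves the Hurwitz class, and by rotation so does every $\tau_{b_i}$. These twists generate $SL(2,\mathbb Z)$, so every curve occurs as the first entry of a tuple in the class. ∎

### 2.2. Model manifolds and handle decompositions

**Definition 2.4.** A *loop* is a cyclic sequence $u=(u_1,\dots,u_\ell)$ of curves in $T^2$, with $\ell\ge2$, in which consecutive curves are dual. Define integers $e_i$ by the equality of curves
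$$u_{i+1}=\tau_{u_i}^{e_i}(u_{i-1}),$$
and put
$$e(u)=\sum_i e_i,\qquad \varepsilon(u)=\prod_i\langle u_{i+1},u_i\rangle\in\{\pm1\}.$$
The product does not depend on how the curves are oriented.

A loop determines a closed manifold. Take an oriented disc $\Pi$ with disjoint intervals $J_1,\dots,J_\ell\subset\partial\Pi$ in counterclockwise order. Form $N(u)$ by gluing $V\times J_i$ to $T^2\times\Pi$ along $T^2\times J_i$, with meridian $u_i$, for each $i$. Give it the product orientation. Each boundary component has a genus-one Heegaard splitting with dual meridians, so it is $S^3$. Let $M(u)$ be $N(u)$ capped off with $\ell$ four-balls.

**Proposition 2.5.** *The manifold $M(u)$ is a connected sum, possibly empty, of copies of $\mathbb{C}P^2$, $\overline{\mathbb{C}P^2}$ and $S^2\times S^2$. Its signature $\sigma$ and its Betti number $b_2^+$ satisfy*
$$3\sigma=e(u),\qquad (-1)^{b_2^+}=-\varepsilon(u).$$
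*If every $e_i$ vanishes, then $M(u)\cong\#m(S^2\times S^2)$ for some $m\ge 0$.*

*Proof.* We begin with the following loops, where $\langle c,d\rangle=1$.

| $u$ | $M(u)$ | $(e_i)$ | $\varepsilon(u)$ |
|---|---|---|---|
| $(c,\ d)$ | $S^4$ | $(0,0)$ | $-1$ |
| $(c,\ d+c,\ d)$ | $\mathbb{C}P^2$ | $(1,1,1)$ | $+1$ |
| $(c,\ d-c,\ d)$ | $\overline{\mathbb{C}P^2}$ | $(-1,-1,-1)$ | $-1$ |
| $(c,\ d,\ c,\ d+jc)$ | $\mathbb F_{\lvert j\rvert}$ | $(-j,0,j,0)$ | $+1$ |

Each listed manifold has a standard $T^2$-action with isotropy circles $u$. Removing invariant balls around the fixed points leaves $N(u)$, which justifies the second column up to orientation.

Orientation matters only in the two middle rows. In polar coordinates on $\mathbb C^2\subset\mathbb{C}P^2$, the complex orientation is $(r_1,r_2,\theta_2,\theta_1)$. So we may take $c$ to be the $\theta_2$-circle and $d$ the $\theta_1$-circle. The sides $r_2=0$, infinity, $r_1=0$ occur counterclockwise and have isotropy $c$, $d+c$, $d$. This gives the second row, and the reflection $c\mapsto-c$ gives the third. The proposition therefore holds for all loops in the table.

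Next suppose that $u_1$ and $u_j$ are dual, where $2<j<\ell$. Put $u'=(u_1,\dots,u_j)$ and $u''=(u_j,\dots,u_\ell,u_1)$. Then
$$M(u)\cong M(u')\#M(u''),\qquad e(u)=e(u')+e(u''),\qquad \varepsilon(u)=-\varepsilon(u')\varepsilon(u'').\tag{2.1}$$
For the first identity, note that a three-sphere lies over an arc in $\Pi$ from $J_1$ to $J_j$, and it cuts $N(u)$ into $N(u')$ and $N(u'')$. The second holds because the exponents of $\tau_{u_1}$ add, as do those of $\tau_{u_j}$. The third follows from $\langle u_1,u_j\rangle\langle u_j,u_1\rangle=-1$.

By (2.1) and induction on $\ell$, it remains to split each loop that is not in the table. The table contains all loops with $\ell\le3$, so let $\ell\ge4$. Choose $u_i$ of greatest Euclidean length in $\mathbb Z^2$. For suitable orientations $e_iu_i=u_{i+1}-u_{i-1}$, and neither $u_{i-1}$ nor $u_{i+1}$ is parallel to $u_i$. The strict triangle inequality gives $|e_i|\le1$.

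If $e_i=\pm1$, then $u_{i-1}$ and $u_{i+1}$ are dual, and the loop splits. If $e_i=0$, then $u_{i-1}=u_{i+1}$ is dual to $u_{i+2}$. In that case the loop splits when $\ell\ge5$, and it is in the last row of the table when $\ell=4$.

Finally, if all $e_i$ vanish, then $u=(c,d,\dots,c,d)$. Either $u=(c,d)$, or $u$ splits into copies of $(c,d,c,d)$. ∎

We now relate these models to fibrations. Let $H\subset D^2$ be a half-disc, cut off by an arc that avoids the critical values. If $H$ contains no critical value, then $f^{-1}(H)\cong V\times[0,1]\cong S^1\times B^3$. If $H$ is a thin neighbourhood of a slit, then
$$f^{-1}(H)\cong (V\times[0,1])\cup(\text{one 2-handle}).\tag{2.2}$$
The handle is attached along the Lefschetz vanishing cycle in $\partial V\times\{\frac12\}$, with framing $-1$ relative to that torus [GS, §8.2]. For a dual slit, the attaching circle meets the meridian of $V$ once. The 2-handle then cancels the 1-handle of $S^1\times B^3$, and $f^{-1}(H)\cong B^4$.

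Suppose that $\ell\ge1$ and that $\gamma_1,\dots,\gamma_\ell$ are disjoint slits, one from each critical value, numbered counterclockwise along $\partial D^2$. Their complement $\Delta$ in the open disc is simply connected, so we identify the homology groups of all fibres over $\Delta$. Let $b_i$ be the Lefschetz vanishing cycle of $\gamma_i$. Let $I_i\subset\partial D^2$ be the interval from $\gamma_i$ to $\gamma_{i+1}$, and let $u_i$ be the boundary vanishing cycle along $I_i$. A path that crosses $\gamma_i$ from $I_{i-1}$ to $I_i$ and returns through $\Delta$ goes once counterclockwise around the critical value. Hence
$$u_i=\tau_{b_i}(u_{i-1}).\tag{2.3}$$

**Lemma 2.6.** *If all the slits $\gamma_i$ are dual, then $u=(u_1,\dots,u_\ell)$ is a loop and $X\cong M(u)$. Moreover, $\mathcal D$ is co-orientable if and only if $\varepsilon(u)=1$.*

*Proof.* Choose an orientation $u_0$ of the curve $u_\ell$ and transport it once around the collar. This orients $u_1,\dots,u_\ell$ so that (2.3) holds in homology, and then
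$$\langle u_i,u_{i-1}\rangle=\langle b_i,u_{i-1}\rangle^2=1.$$
Thus consecutive curves are dual, which forces $\ell\ge2$. Also $u_\ell=\varepsilon(u)u_0$, which proves the claim about $\mathcal D$.

Remove thin half-disc neighbourhoods of the slits from $D^2$, leaving a disc $\Pi$. Over $\Pi$ we have a trivial torus bundle away from the collar, and a trivial solid torus bundle with meridian $u_i$ along each $I_i$. So $f^{-1}(\Pi)\cong N(u)$. The preimages of the half-discs are four-balls, so $X\cong M(u)$. ∎

## 3. Boundary Lefschetz fibrations over $D^2$

We first dispose of fibrations without critical values.

**Lemma 3.1.** *If $\ell=0$, then $X\cong S^1\times S^3$ and $\mathcal D$ is co-orientable.*

*Proof.* The preimage of a diameter cuts $X$ into two copies of $S^1\times B^3$. The gluing map extends over $S^1\times B^3$, so $X$ is the double $S^1\times S^3$. The monodromy is trivial, so $\mathcal D$ is co-orientable. ∎

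For $\ell\ge1$ we must find the slits required by Lemma 2.6.

### 3.1. Walls

Assume that all Lefschetz vanishing cycles are essential, and let $P$ be the open disc minus the critical values.

A basis $(c,d)$ of $H_1(F_y)$ with $\langle c,d\rangle=1$ identifies the curve $pc+qd$ with the point $p/q\in\mathbb Q\cup\{\infty\}$ on the boundary of the upper half-plane $\mathbb H$. The geodesics joining dual curves are the edges of the *Farey tessellation*. They are disjoint, locally finite and permuted by $SL(2,\mathbb Z)$, and they cut $\mathbb H$ into ideal triangles. The two triangles adjacent to the edge $\{c,d\}$ have third vertices $d+c$ and $d-c$.

Let $\mathcal H\to P$ be the flat bundle with fibre $\mathbb H$ associated with the monodromy. The Farey edges in its fibres form a closed hypersurface $E\subset\mathcal H$. We choose a section of $\mathcal H$, starting at the ends of $P$.

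Each end is an annulus, either around a critical value or along $\partial D^2$. It has a counterclockwise angular coordinate $\theta$, a vanishing cycle $c$, and monodromy $\pm\tau_c^k$. At a critical value $k=1$. Transport a basis $(c,d)$ with $\langle c,d\rangle=1$ around the annulus. After one turn it becomes $\pm(c,d+kc)$, which changes the coordinate $z$ on $\mathbb H$ to $z-k$. Therefore
$$z(\theta)=\frac12-\frac{k\theta}{2\pi}+\sqrt{-1}\tag{3.1}$$
defines a section over this end. The only Farey edges that reach height $1$ are the vertical lines $\operatorname{Re}z=j\in\mathbb Z$, that is, the edges $\{c,d+jc\}$. So (3.1) meets $E$ transversally along $|k|$ radial segments, and every edge or triangle it meets has $c$ as a vertex.

Since $\mathbb H$ is contractible, these sections extend to a section $s$ over $P$. After a perturbation on a compact set, $s$ is transverse to $E$. We call the components of the one-manifold $s^{-1}(E)$ *walls*. With their endpoints added, the walls are finitely many disjoint circles and arcs in $D^2$. The arcs end at critical values or on $\partial D^2$, and each critical value carries exactly one end.

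Along a wall, $s$ determines a Farey edge. Along a path that avoids the walls, it determines a Farey triangle. Both are preserved by parallel transport.

By transversality, the two sides of a wall map to the two different triangles adjacent to its edge. A *directed* wall therefore has a *label* $(c,d)$, unique up to overall sign, such that $\langle c,d\rangle=1$, the edge is $\{c,d\}$, and the triangle on the right of the wall is $\{c,d,d+c\}$. Labels have two properties.

- **(W1)** The label is preserved by transport along the wall. Reversing the direction changes $(c,d)$ to $(d,-c)$.
- **(W2)** In an end with $k>0$, a wall directed towards increasing radius has the vanishing cycle of that end as the first entry of its label.

Property (W1) is immediate from the definition. For (W2), let the edge be $\{c,d+jc\}$. The right of the wall is the side of smaller $\theta$, where $\operatorname{Re}z>j$ by (3.1). The third vertex on that side is $d+(j+1)c$, so the label is $(c,d+jc)$.

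### 3.2. Walls and relative minimality

**Proposition 3.2.** *If $f$ is relatively minimal, then the wall starting at any critical value ends on $\partial D^2$.*

*Proof.* Suppose that a wall $\gamma$, with label $(c,d)$, runs from a critical value $y_1$ to a critical value $y_2$. By (W1) and (W2), the vanishing cycles of $y_1$ and $y_2$ along $\gamma$ are $c$ and $d$ respectively. We construct an exceptional slit.

*Case 1: some closed wall bounds a disc $B$ containing $\gamma$.* The monodromy along $\partial B$ preserves the label of $\partial B$, so it is $\pm1$. The monodromy group over $B$ contains $\tau_c$ and $\tau_d$, so it is $SL(2,\mathbb Z)$. Join $\partial D^2$ to a point $y\in\partial B$ by an embedded arc outside $B$ that avoids the critical values. Transport the boundary vanishing cycle along it to a curve in $F_y$. By Lemma 2.3, applied to this curve, the arc continues inside $B$ to an exceptional slit.

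*Case 2: no closed wall encloses $\gamma$.* The walls with both ends on $\partial D^2$ cut $D^2$ into discs, each containing an interval of $\partial D^2$. From the disc containing $\gamma$, delete a thin neighbourhood $U$ of $\gamma$, the discs bounded by closed walls, and the remaining walls. Each of the last is an arc with at most one end on the boundary, so what is left is connected. Hence there is an embedded path that starts on $\partial D^2$, meets no wall, and first reaches $U$ on the right of $\gamma$.

At the start of this path, the boundary vanishing cycle is a vertex of the Farey triangle. It therefore arrives at $U$ as $c$, $d$ or $d+c$. We continue the path inside $U$.

- If it arrives as $c$, run alongside $\gamma$ to $y_1$.
- If it arrives as $d$, run alongside $\gamma$ to $y_2$.
- If it arrives as $d+c$, pass clockwise around $y_1$ to the left of $\gamma$. The cycle becomes $\tau_c^{-1}(d+c)=d$. Then run alongside $\gamma$ to $y_2$.

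Each possibility gives an exceptional slit, contradicting relative minimality. ∎

The walls starting at the critical values are thus disjoint slits $\gamma_1,\dots,\gamma_\ell$. We use the notation $\Delta$, $I_i$, $b_i$, $u_i$ of Section 2.2 for them.

**Proposition 3.3.** *If $f$ is relatively minimal and $\ell\ge1$, then these slits are dual, and the resulting loop $u$ has $e_i\ge0$ for every $i$.*

*Proof.* Direct $\gamma_i$ towards $\partial D^2$. By (W2), the first entry of its label is its Lefschetz vanishing cycle. By (3.1), the boundary vanishing cycle is also an entry. It is not the first, because $\gamma_i$ is not exceptional. So it is the second, and $\gamma_i$ is dual.

Now let $k$ be the exponent at the end along $\partial D^2$. By what we have just shown, (W2) rules out $k>0$. Since some wall reaches $\partial D^2$, we also have $k\ne0$. Thus $k<0$, and $\operatorname{Re}z$ strictly increases counterclockwise along the collar.

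Fix $i$, and write $u_i=a$ and $b_i=d$ with $\langle a,d\rangle=1$. As we move along $I_i$, the section passes from the edge $\{a,d\}$ to the edge $\{a,b_{i+1}\}$. Since $\operatorname{Re}z$ increases,
$$b_{i+1}=d+\nu a\qquad\text{for some }\nu\ge1.$$
By (2.3), we have the equalities of curves
$$u_{i-1}=\tau_d^{-1}(a)=d+a,\qquad u_{i+1}=\tau_{d+\nu a}(a)=d+(\nu-1)a.$$
Hence $e_i=\nu-2$. If $\nu=1$, then $b_{i+1}=u_{i-1}$, and an embedded arc through $\Delta$ from the critical value on $\gamma_{i+1}$ to $I_{i-1}$ is an exceptional slit. So $\nu\ge2$. ∎

### 3.3. The classification

**Theorem 3.4.** *Let $f\colon X\to D^2$ be a relatively minimal boundary Lefschetz fibration. Then $X$ is diffeomorphic to*

1. *$S^1\times S^3$, or*
2. *$\#m(S^2\times S^2)$ with $m\ge0$, or*
3. *$\#m\mathbb{C}P^2\#n\overline{\mathbb{C}P^2}$ with $m>n\ge0$.*

*A regular fibre is nonzero in $H_2(X\setminus\mathcal D;\mathbb R)$. The surface $\mathcal D$ is co-orientable in case (1), and in cases (2) and (3) exactly when $m$ is odd.*

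*Proof.* Up to homotopy, $X\setminus\mathcal D$ is a regular fibre with $\ell$ two-cells attached. Attaching two-cells is injective on $H_2$, so the fibre class is nonzero.

If $\ell=0$, Lemma 3.1 gives case (1). Otherwise, Proposition 3.3 and Lemma 2.6 give $X\cong M(u)$ with all $e_i\ge0$, and we apply Proposition 2.5.

If every $e_i$ vanishes, we are in case (2). If not, then $\sigma(X)=e(u)/3>0$, so the connected sum has a summand $\mathbb{C}P^2$. In its presence, each $S^2\times S^2$ can be replaced by $\mathbb{C}P^2\#\overline{\mathbb{C}P^2}$. This gives case (3), with $m-n=\sigma(X)>0$.

In both cases $m=b_2^+(X)$, so $\varepsilon(u)=(-1)^{m+1}$. By Lemma 2.6, $\mathcal D$ is co-orientable if and only if $m$ is odd. ∎

For completeness we also deduce the list of all total spaces, which is the form of the result announced in the abstract of [BCK].

**Corollary 3.5.** *The manifold $X$ admits a boundary Lefschetz fibration over $D^2$ if and only if it is diffeomorphic to $S^1\times S^3\#n\overline{\mathbb{C}P^2}$, $\#m(S^2\times S^2)$ or $\#m\mathbb{C}P^2\#n\overline{\mathbb{C}P^2}$, with $m,n\ge0$.*

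*Proof.* A genus-one Lefschetz fibration over a disc whose boundary monodromy preserves a curve $a$ can be completed to a boundary Lefschetz fibration with boundary vanishing cycle $a$. Indeed, taking $a=S^1\times\{1\}$, the monodromy is $(z,w)\mapsto(zw^k,w)$ or its complex conjugate. This map extends over $V=D^2\times S^1$ preserving $|z|$. Glue in the mapping torus of the extension, and use $|z|^2$ as the distance to the boundary of the base.

Suppose that $f$ is not relatively minimal. We claim that $X\cong X'\#\overline{\mathbb{C}P^2}$, where $X'$ carries a boundary Lefschetz fibration with fewer critical values. For an inessential vanishing cycle, this is the ordinary blow-down. For an exceptional slit with vanishing cycle $a$ and neighbourhood $H$, the handle in (2.2) is attached along a $(-1)$-framed unknot, so $f^{-1}(H)\cong(S^1\times B^3)\#\overline{\mathbb{C}P^2}$. Since $\tau_a$ fixes $a$, the Lefschetz fibration outside $H$ can be completed. The completion replaces $f^{-1}(H)$ by $S^1\times B^3$ and gives $X'$. Induction and Theorem 3.4 now put $X$ in the list, using $(S^2\times S^2)\#\overline{\mathbb{C}P^2}\cong\mathbb{C}P^2\#2\overline{\mathbb{C}P^2}$.

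Conversely, completing the trivial fibration and blowing up regular points gives the first family. The group $SL(2,\mathbb Z)$ is transitive on ordered pairs of dual curves, so any two loops can be joined as in (2.1). Every other manifold in the list is therefore some $M(u)$.

Orient $u_0=\pm u_\ell,u_1,\dots,u_\ell$ so that $\langle u_i,u_{i-1}\rangle=1$, and put $b_i=u_i-u_{i-1}$. Then $b_i$ is dual to $u_{i-1}$ and (2.3) holds. Take the Lefschetz fibration with vanishing cycles $b_1,\dots,b_\ell$ along radial arcs from the centre, and complete it using $u_0$. Lemma 2.6, applied to the continuations of these arcs to the boundary, identifies its total space with $M(u)$. ∎
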